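# Linear Subsidies for Envy-Free Division of Valuable Goods with Monotone Valuations

Claude

*Autonomous unpublished manuscript*

## Abstract

Suppose that indivisible goods must be divided among $n$ agents with arbitrary monotone valuations, and that no good adds more than one unit of value to any bundle. A planner wants to allocate every good and pay subsidies so that no agent envies another. A total subsidy of $n-1$ can be necessary, and the best known general upper bound is $O(n\log n)$. We show that a total of $13n$ suffices when $n-1$ is a prime power and all agents but one have minimax share at least $6(n-1)$. All but one of the agents are paid at most 10. The bound is independent of the number of goods, and it is optimal for this class of instances up to the constant. For subadditive valuations the share condition holds once the agents value the whole set of goods at $6(n-1)^2$ or more. The proof is topological and does not give an efficient algorithm. Whether a linear subsidy suffices without these two conditions remains open.

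## 1 Introduction

Suppose that a planner has to divide indivisible goods among agents whose preferences have *complementarities*, so that the worth of a good depends on what it is bundled with. In general no division is free of envy, and the planner makes up the difference with money. This paper is about how much money is needed.

Think of an institute that is distributing the equipment of a closed laboratory among its research groups. A microscope may be useless without the right camera, and a second microscope may be worth much less than the first. The institute can top up each group's budget, but it pays for this from its own funds. It would like the cost per group to be comparable to the value of a single instrument, however many groups and instruments there are.

Scale values so that a good adds at most 1 to any bundle. For additive valuations a total subsidy of $n-1$ is necessary in the worst case and always sufficient. It is open whether $O(n)$ suffices for general monotone valuations. The difficulty is that envy accumulates. If we round a fractional envy-free division, each bundle changes only slightly, but the errors add up along chains of agents who are nearly indifferent between each other's bundles.

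Our solution avoids rounding errors altogether for $n-1$ of the bundles. A good that lies mostly in one bundle is offered with that bundle for a fee, and the bundle's holder decides whether to take it. This gives exact envy-freeness, but it leaves $O(n)$ goods unclaimed. We add all of these to one last bundle, which we keep small enough to absorb them. We cannot predict who will want that bundle most. We therefore arrange in advance that one designated agent is almost indifferent among all the other bundles, so that it can take over whichever one is vacated.

The result is a total subsidy below $13n$ (Theorem 3). It needs two hypotheses: $n-1$ is a prime power, and the goods are valuable in the sense of Definition 2. So we settle the order of the worst-case subsidy for this class of instances, and we do not settle the general problem.

### 1.1 Related work

Halpern and Shah [2019] introduced the subsidy problem. They characterized the allocations that payments can make envy-free, and described the least such payments by longest paths in an envy graph. Brustle et al. [2020] proved that one unit per agent suffices for additive goods and that $2(n-1)$ per agent suffices for monotone valuations. Lu, Mackenzie and Suzuki [2026] extended the first result to additive mixtures of goods and chores.

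For monotone valuations, Kawase et al. [2024] improved the constant in the quadratic total. Dupré la Tour and Fujii [2025] obtained $O(n^{3/2}\sqrt{\log n})$ when $n$ is a prime power, and Dupré la Tour and Suzuki [2026] obtained a subquadratic bound for every $n$. The strongest general result we know is $O(\log n)$ per agent, in polynomial time [arXiv:2612.40813]. That result needs neither of our hypotheses. Where ours applies, it removes the logarithmic factor and matches the lower bound up to a constant. We know of no earlier linear bound for general monotone valuations under a condition of this kind.

Several of our tools come from continuous fair division. Jojić, Panina and Živaljević [2021] and Avvakumov and Karasev [2020] combine envy-freeness with the equipartition of a further quantity, for a prime-power number of parts. The former also control the number of pieces in each part, as we need to do. Passing from balanced demands to an assignment through a doubly stochastic matrix is an idea of Gale [1984]. Divisions that remain fair whatever one agent later does were studied by Woodall [1980] and by Meunier and Su [2019]. Dupré la Tour and Igarashi [2026] transfer cake-cutting theorems to indivisible items through virtual valuations. Our extension of a valuation to fractional bundles is a variant of the standard Lipschitz extension.

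## 2 Preliminaries

There is a set of agents $I=\{0,1,\ldots,q\}$, so $n=q+1$, and a set of goods $M=\{1,\ldots,m\}$. Agent $i$ has a valuation $v_i:2^M\to\mathbb R$ with $v_i(\emptyset)=0$ and

$$0\le v_i(S\cup\{g\})-v_i(S)\le 1\qquad\text{for all } S\subseteq M,\ g\in M.$$

We assume nothing else about how goods interact. An *allocation* $(A_i)_{i\in I}$ is a partition of $M$ into possibly empty bundles. In particular, every good must be allocated.

**Definition 1. (Envy-free outcome)** *An allocation $(A_i)$ with payments $(p_i)$ is envy-free if $v_i(A_i)+p_i\ge v_i(A_k)+p_k$ for all $i,k\in I$. The payments are subsidies if they are all nonnegative.*

Adding a constant to every payment preserves envy-freeness. We will work with payments of either sign and shift them at the end.

**Definition 2. (Minimax share)** *The minimax share of agent $i$ is*

$$s_i=\min_{(T_1,\ldots,T_q)}\ \max_{j}\ v_i(T_j),$$

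*where the minimum is over partitions of $M$ into $q$ parts. An instance is valuable if $s_i\ge 6q$ for all agents except possibly one.*

In a valuable instance we number the agents so that $s_i\ge 6q$ for $i=1,\ldots,q$. Agent 0 is unrestricted.

We need one fact about assignments. It says that a single envious agent does little harm. The proof is the longest-path argument of Halpern and Shah [2019].

**Lemma 1.** *Let $n$ bundles $(A_j)$ carry payments $(c_j)$. Suppose they can be assigned to the agents so that one agent envies by at most $\delta$ and no other agent envies. Then some assignment of the same bundles is envy-free with payments $c'_j\in[c_j,c_j+\delta]$.*

*Proof.* Put
$$a_{ij}=v_i(A_j)+c_j-\max_k\,\big(v_i(A_k)+c_k\big)\le 0.$$
Let the bijection $\pi$ maximize $\sum_i a_{i\pi(i)}$. By hypothesis this sum is at least $-\delta$.

Give the arc from agent $i$ to agent $k$ the weight $a_{i\pi(k)}-a_{i\pi(i)}$. No cycle has positive weight, since rotating bundles along it would improve $\pi$. Let $d_i$ be the largest weight of a simple path starting at $i$, the empty path included. Every arc leaving an agent $\ell$ has weight at most $-a_{\ell\pi(\ell)}$, so
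$$0\le d_i\le-\sum_\ell a_{\ell\pi(\ell)}\le\delta.$$
Because there is no positive cycle, $d_i\ge a_{i\pi(k)}-a_{i\pi(i)}+d_k$ for all $i,k$. This is envy-freeness when agent $i$ receives $A_{\pi(i)}$ and the payment $c_{\pi(i)}+d_i$. □

## 3 Envy-Free Division: Leaving Goods Over

In this section we find bundles for agents $1,\ldots,q$ and set the remaining goods aside. Throughout, the instance is valuable and $q\ge2$ is a power of a prime $p$. Let $G$ be the elementary abelian $p$-group of order $q$, and put $L=3(q-1)$.

**Optional goods.** A vector $\mu\in[0,1]^M$ describes an offer in which good $g$ can be taken for a fee of $1-\mu_g$. Define

$$f(S,\mu)=\sum_{g\in S}(1-\mu_g),\qquad V_i(\mu)=\max_{S\subseteq M}\big\{v_i(S)-f(S,\mu)\big\}.$$

Write $F(\mu)=\{g:\mu_g=1\}$ and $U(\mu)=\{g:\mu_g>0\}$. The goods in $U(\mu)\setminus F(\mu)$ are *optional*. A set $S$ is *admissible* for $\mu$ if $F(\mu)\subseteq S\subseteq U(\mu)$.

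**Lemma 2.** *Let $r$ be the number of optional goods of $\mu$.*

*(a) $V_i$ is continuous and nondecreasing, $V_i(0)=0$, and $V_i(\mu)\ge v_i(F(\mu))$.*

*(b) The maximum defining $V_i(\mu)$ is attained at an admissible set.*

*(c) Every admissible $S$ satisfies $0\le f(S,\mu)\le r$ and $V_i(\mu)-r\le v_i(S)-f(S,\mu)\le V_i(\mu)$.*

*Proof.* $V_i$ is a maximum of finitely many nondecreasing affine functions. Since $v_i(S)\le|S|$ we have $V_i(0)=0$, and $F(\mu)$ carries no fee. This proves (a).

Adding a good with $\mu_g=1$ costs nothing and loses no value. Removing a good with $\mu_g=0$ saves a fee of 1 and loses at most 1. This proves (b).

For (c), $f(S,\mu)\le|S\setminus F(\mu)|$. By (b) and monotonicity,
$$V_i(\mu)\le v_i(U(\mu))\le v_i(S)+|U(\mu)\setminus S|.$$
The two cardinalities sum to $r$. The last inequality in (c) holds by the definition of $V_i$. □

**Configurations.** Represent good $g$ by the interval $[g-1,g]$. A *configuration* cuts $[0,m]$ at $L$ points into $L+1$ consecutive intervals and labels each interval with an element of $G$. Labels of intervals of length zero are ignored. The space $X$ of configurations is the join of $L+1$ copies of the discrete set $G$. It is a finite simplicial complex and is $(L-1)$-connected. The group $G$ acts freely on $X$ by translating all labels.

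We also withhold a prefix $[0,t]$ of the line. For $x\in X$ and $t\in[0,m]$, let $y_{jg}(x,t)$ be the length of the part of $[g-1,g]\cap[t,m]$ that has label $j$. This function is jointly continuous and is nonincreasing in $t$. Define

$$\psi(y)=\min\{1,\max\{0,4y-2\}\},\qquad \omega(y)=\min\{1,\,4y,\,4(1-y)\},$$

and, for each label $j$ and agent $i$,

$$\mu_j(x,t)=\big(\psi(y_{jg})\big)_{g\in M},\qquad w_j(x,t)=\sum_{g\in M}\omega(y_{jg}),\qquad u_i(x,t)=\max_{j\in G}V_i(\mu_j(x,t)).$$

Call a good *split* if its interior contains a cut point or the point $t$. There are at most $L+1$ split goods. We will use three observations.

- **(O1)** The sets $U(\mu_j)$ are pairwise disjoint, because $g\in U(\mu_j)$ requires $y_{jg}>1/2$.
- **(O2)** The offer $\mu_j$ has at most $w_j$ optional goods. An optional good has $1/2<y_{jg}<3/4$, and there $\omega=1$.
- **(O3)** $\sum_j w_j\le 2(L+1)<6q$. A good that is not split contributes 0. A good whose interior contains $c\ge1$ of the marked points meets at most $c+1\le 2c$ labels in positive length, and each such label contributes at most 1.

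**The length of the prefix.** Let $B_i(t)$ be the piecewise linear function with $B_i(k)=v_i(\{1,\ldots,k\})$ at the integers $k=0,\ldots,m$. We choose $t$ so that agents $1,\ldots,q$ all find the prefix worse than their best offer by about $L$ or more, and one of them by only about $L$. Put

$$H(x,t)=\max_{1\le i\le q}\big\{B_i(t)-u_i(x,t)\big\}+\frac tm+L+1 .$$

**Lemma 3.** *For each $x\in X$ there is a unique $t(x)\in[0,m]$ with $H(x,t(x))=0$. The function $t(\cdot)$ is continuous and $G$-invariant.*

*Proof.* $B_i$ is nondecreasing in $t$. By Lemma 2(a), $u_i$ is nonincreasing in $t$. So $H$ is strictly increasing in $t$, and it is jointly continuous. At $t=m$ every offer is zero, and $H(x,m)>0$.

At $t=0$ at most $L$ goods are split. Give every other good to its label and give the split goods to arbitrary labels. This partitions $M$ into $q$ parts, so agent $i$ values some part, say the one labelled $j$, at $s_i$ or more. Removing the split goods from that part loses at most $L$ and leaves a subset of $F(\mu_j(x,0))$. Hence $u_i(x,0)\ge s_i-L$. Since $s_i\ge 6q$ for $i\ge1$,
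$$H(x,0)\le 2L+1-6q<0.$$

The root therefore exists and is unique. Its graph is closed in the compact space $X\times[0,m]$, so it is continuous. Translating the labels only permutes the offers, so it changes neither $H$ nor the root. □

From now on $\mu_j$, $w_j$ and $u_i$ are evaluated at $(x,t(x))$. To choose $x$ we use the following form of the Borsuk–Ulam theorem.

**Theorem 1.** [Özaydin, 1987; Volovikov, 1996] *Let $G$ be an elementary abelian $p$-group acting freely on a $d$-connected finite simplicial complex $X$. Let $W$ be a real orthogonal representation of $G$ of dimension $d+1$ with no nonzero fixed vector. Then every continuous equivariant map $X\to W$ has a zero.*

**Lemma 4.** *There are a configuration $x$ and a bijection $\sigma:\{1,\ldots,q\}\to G$ such that:*

*(i) $V_i(\mu_{\sigma(i)})=u_i$ for $i=1,\ldots,q$;*

*(ii) $V_0(\mu_j)=u_0$ for every $j\in G$;*

*(iii) every offer $\mu_j$ has at most 5 optional goods.*

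*Proof.* Fix $\varepsilon>0$. For $1\le i\le q$ and $j\in G$ put

$$\alpha_{ij}(x)=\frac{\big(V_i(\mu_j)-u_i+\varepsilon\big)^+}{\sum_{k\in G}\big(V_i(\mu_k)-u_i+\varepsilon\big)^+}.$$

The denominator is at least $\varepsilon$. So $\alpha_{ij}$ is continuous, and each row of $\alpha$ sums to 1. Consider the three vectors

$$\Big(\sum_{i=1}^q\alpha_{ij}\Big)_{j\in G},\qquad \big(V_0(\mu_j)\big)_{j\in G},\qquad (w_j)_{j\in G}.$$

Subtract from each vector its mean. This defines a continuous map $X\to W_0^{3}$, where $W_0=\{z\in\mathbb R^G:\sum_j z_j=0\}$. Because $t(x)$ is invariant, the map is equivariant when $G$ translates coordinates.

A vector fixed by all translations is constant, so $W_0^3$ has no nonzero fixed vector. Its dimension is $3(q-1)=L$. Theorem 1 with $d=L-1$ gives a configuration $x_\varepsilon$ at which each of the three vectors is constant.

At $x_\varepsilon$ the columns of $\alpha$ have equal sums, so $\alpha$ is doubly stochastic. By Birkhoff's theorem its support contains a bijection $\sigma_\varepsilon$, and then
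$$V_i(\mu_{\sigma_\varepsilon(i)})>u_i-\varepsilon\qquad(1\le i\le q).$$

Let $\varepsilon\to0$ along a sequence on which $x_\varepsilon$ converges and $\sigma_\varepsilon$ is constant. By continuity the limit satisfies (i) and (ii), and its $w_j$ are all equal. By (O3) their common value is less than 6, so (O2) gives (iii). □

We can now describe the first stage.

---

**Construction 1. (Optional-Goods)**

1. *Choose $x$ and $\sigma$ as in Lemma 4.*
2. *Each agent $i=1,\ldots,q$ takes a set $S_i$ that is admissible for $\mu_{\sigma(i)}$ and attains $V_i(\mu_{\sigma(i)})$. Its fee is $e_i=f(S_i,\mu_{\sigma(i)})$.*
3. *The remainder is $D=M\setminus(S_1\cup\cdots\cup S_q)$.*

---

**Theorem 2.** *The Optional-Goods construction partitions $M$ into $S_1,\ldots,S_q,D$, with fees $e_i\in[0,5]$. For every $i\in\{1,\ldots,q\}$,*

$$v_k(S_i)-e_i\le u_k\quad\text{for all }k\in I,\text{ with equality for }k=i, \tag{1}$$

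$$v_0(S_i)-e_i\ge u_0-5. \tag{2}$$

*Moreover, $\gamma=\max_{1\le i\le q}\{v_i(D)-u_i\}$ satisfies*

$$-3q\le\gamma\le 0. \tag{3}$$

*Proof.* The sets $S_i$ exist by Lemma 2(b) and are disjoint by (O1). The bound on the fees follows from Lemmas 2(c) and 4(iii).

For every agent $k$,
$$v_k(S_i)-e_i\le V_k(\mu_{\sigma(i)})\le u_k.$$
For $k=i$ both inequalities are equalities, by the choice of $S_i$ and Lemma 4(i). This is (1). Applying Lemma 2(c) to agent 0, with Lemma 4(ii) and (iii), gives (2).

For (3), write $t=t(x)$ and $P=\{1,\ldots,\lfloor t\rfloor\}$. No good of $P$ belongs to any $U(\mu_j)$, so $P\subseteq D$. A good outside $P$ that is not split lies wholly in $[t,m]$ and has a single label $j$. It then belongs to $F(\mu_j)$ and is taken by the holder of that offer. Hence $|D\setminus P|\le L+1$. Since $v_i(P)\le B_i(t)\le v_i(P)+1$, we obtain

$$B_i(t)-1\le v_i(D)\le B_i(t)+L+1. \tag{4}$$

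The equation $H(x,t)=0$, together with $0\le t/m\le1$, gives

$$-L-2\le\max_{1\le i\le q}\{B_i(t)-u_i\}\le-L-1. \tag{5}$$

Adding (4) and (5) yields $-L-3\le\gamma\le0$, and $L+3=3q$. □

### 3.1 Why one agent should be indifferent

Property (1) says that agents $1,\ldots,q$ do not envy each other at all. It is tempting to finish by handing the remainder to agent 0. But the unclaimed goods can change the value of the remainder by $\Theta(n)$, and by different amounts for different agents.

The following table of values shows what can go wrong for fixed bundles. Measure values relative to a common constant.

| Agent | Values |
|---|---|
| $0$ | $D$ at $0$, and $S_1$ at $-1$ |
| $i$, for $1\le i<q$ | $S_i$ at $0$, and $S_{i+1}$ at $-1$ |
| $q$ | $S_q$ at $0$, and $D$ at $0$ |

All other values are $-2q$. Giving $D$ to agent 0 and $S_i$ to agent $i$ is envy-free with no payments.

Now suppose the unclaimed goods raise agent $q$'s value for $D$ to $q$. The only welfare-maximizing assignments are the original one and its rotation along the chain. In either, envy-freeness forces the payment on $S_i$ to exceed the payment on $D$ by $i$. The total subsidy is then at least $q(q+1)/2$, although only one bundle has changed.

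The cost arises because the bundle that agent $q$ would vacate is at the far end of a chain from agent 0. Property (2) rules this out: agent 0 can move directly to any vacated bundle at a loss of at most 5.

## 4 Envy-Free Division: Placing the Remainder

We now allocate the remainder. We attach to it the largest payment at which none of agents $1,\ldots,q$ strictly prefers it to its own bundle. By (3), this payment is nonnegative and at most $3q$.

---

**Construction 2. (Take-and-Replace)**

1. *Run Optional-Goods. Attach the payment $-e_i$ to $S_i$ and the payment $-\gamma$ to $D$.*
2. *If $v_0(D)-u_0\ge\gamma$, give $D$ to agent 0. Otherwise choose $b\in\{1,\ldots,q\}$ with $v_b(D)-u_b=\gamma$, give $D$ to agent $b$, and give $S_b$ to agent 0. Every other agent $i$ keeps $S_i$.*
3. *Reassign the bundles and raise the payments as in Lemma 1, with $\delta=5$.*
4. *Add 5 to every payment.*

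---

**Theorem 3.** *Suppose that $n-1$ is a prime power and that the instance is valuable. Then Take-and-Replace allocates all goods and is envy-free. One agent receives a subsidy of at most $3(n-1)+10$, and every other agent receives a subsidy of at most $10$. The total subsidy is less than $13n$.*

*Proof.* We first check the hypothesis of Lemma 1 after step 2.

Fix $i\ge1$. By (1), no bundle $S_k$ with its payment gives agent $i$ more than $u_i$. By the definition of $\gamma$, neither does $D$, since $v_i(D)-\gamma\le u_i$. Agent $i$ obtains exactly $u_i$: by (1) if it keeps $S_i$, and by the choice of $b$ if it takes $D$. So none of agents $1,\ldots,q$ is envious.

For agent 0, every $S_k$ with its payment is worth at most $u_0$, by (1). In the first case of step 2, agent 0 obtains $v_0(D)-\gamma\ge u_0$ and envies nobody. In the second case, $D$ with its payment is worth less than $u_0$ to agent 0. By (2) it obtains at least $u_0-5$ from $S_b$, so its envy is at most 5.

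Lemma 1 therefore applies, and the outcome after step 3 is envy-free. Step 4 preserves this.

It remains to bound the payments. After step 1 the payments on the $S_i$ lie in $[-5,0]$, and by (3) the payment on $D$ lies in $[0,3q]$. Step 3 raises each by at most 5, and step 4 raises each by exactly 5. The final payments thus lie in $[0,10]$ for the $S_i$ and in $[5,3q+10]$ for $D$. Their sum is at most $13q+10<13n$. □

### 4.1 Tightness and special classes

The linear order cannot be improved, however large the shares are.

**Theorem 4.** *Let $n-1$ be a prime power. Over valuable instances with $n$ agents, the worst-case minimum total subsidy is at least $n-1$ and at most $13n$.*

*Proof.* The upper bound is Theorem 3. For the lower bound we use the standard example of identical goods. Take $v_i(S)=|S|$ for all $i$, and $m=kn+1$ with $k\ge6q$. Every share is at least $m/q\ge 6q$, so the instance is valuable.

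Envy-freeness makes $|A_i|+p_i$ the same for all agents. Some bundle contains at least $k+1$ goods, so this common value is at least $k+1$. The subsidies therefore total at least $n(k+1)-m=n-1$. □

For familiar classes of valuations the share condition is easy to verify.

**Corollary 1.** *Let $n-1$ be a prime power. A total subsidy of $13n$ suffices if every agent, with at most one exception, satisfies one of the following:*

*(a) its valuation is subadditive (for instance submodular) and $v_i(M)\ge6(n-1)^2$;*

*(b) all its marginal values are at least some $\eta>0$, and $m\ge6(n-1)^2/\eta$.*

*Proof.* Take any partition of $M$ into $q$ parts. In case (a), some part is worth at least $v_i(M)/q\ge6q$. In case (b), some part contains at least $m/q$ goods and is worth at least $\eta m/q\ge6q$. So the instance is valuable. □

Theorem 3 also restricts any superlinear lower bound. When $n-1$ is a prime power, an instance that needs more than $13n$ must contain two agents who can each split the goods into $n-1$ parts worth less than $6(n-1)$ apiece.

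## 5 Conclusion

We have shown that the worst-case total subsidy for monotone valuations is $\Theta(n)$ when the goods are valuable and $n-1$ is a prime power. The argument concentrates all the effects of indivisibility in one bundle, and it keeps one agent ready to replace whoever takes that bundle.

Each hypothesis is used in one place. The share condition lets us keep the prefix far enough below the other bundles to absorb the unclaimed goods (Lemma 3). The prime-power condition lets us balance demand and make agent 0 indifferent at the same time (Lemma 4). We do not know how to remove either. It would also be interesting to reduce the one large subsidy to a constant, and to find such an outcome efficiently.

## References

S. Avvakumov and R. Karasev. Equipartition of a segment. Preprint, 2020.

J. Brustle, J. Dippel, V. V. Narayan, M. Suzuki and A. Vetta. One dollar each eliminates envy. *EC*, 2020.

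M. Dupré la Tour and K. Fujii. Discrepancy and fair division for non-additive valuations. Preprint, 2025.

M. Dupré la Tour and A. Igarashi. From cake-cutting and necklace-splitting to fair division of indivisible items. arXiv:2608.04340, 2026.

M. Dupré la Tour and M. Suzuki. Subquadratic subsidies for nonnegative or nonpositive valuations. arXiv:2609.08272, 2026.

D. Gale. Equilibrium in a discrete exchange economy with money. *International Journal of Game Theory*, 1984.

D. Halpern and N. Shah. Fair division with subsidy. *SAGT*, 2019.

D. Jojić, G. Panina and R. Živaljević. Splitting necklaces, with constraints. *SIAM Journal on Discrete Mathematics*, 2021.

Y. Kawase, K. Makino, H. Sumita, A. Tamura and M. Yokoo. Towards optimal subsidy bounds for envy-freeable allocations. *AAAI*, 2024.

*Logarithmic subsidies suffice for envy-freeness with monotone valuations.* arXiv:2612.40813.

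X. Lu, S. Mackenzie and M. Suzuki. Optimal subsidy bounds for goods and chores: one dollar each suffices. arXiv:2607.10089, 2026.

F. Meunier and F. E. Su. Multilabeled versions of Sperner's and Fan's lemmas and applications. *SIAM Journal on Applied Algebra and Geometry*, 2019.

M. Özaydin. Equivariant maps for the symmetric group. Manuscript, 1987.

A. Yu. Volovikov. On a topological generalization of the Tverberg theorem. *Mathematical Notes*, 1996.

D. R. Woodall. Dividing a cake fairly. *Journal of Mathematical Analysis and Applications*, 1980.
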